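# Analytic Determination of the Finite-Temperature Stripe Boundary of a Spin-Orbit Coupled Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-orbit (SO) coupled Bose gas condenses into either a stripe phase or a magnetized phase. Experiment and Popov-type theories have indicated that heating favours the magnetized phase in three dimensions, but no controlled calculation has been available. Here we obtain the boundary between these phases to first order in the scattering length, for arbitrary spin-dependent repulsion and up to the condensation temperature. The boundary bends the other way. At low temperature, heating enlarges the stripe phase for every ratio of the interaction strengths. For nearly spin-independent interactions, as in ⁸⁷Rb, we reduce the whole boundary to one explicit integral and show that the enlargement persists to at least three recoil energies. The boundary meets the normal phase at a nonzero Raman coupling, which we determine.

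---

Stripe order in a SO coupled condensate is one of the simplest forms of supersolidity [1–3]. It competes with ferromagnetic order, and the energy that separates the two is very small. Thermal fluctuations can therefore decide which order appears, and a calculation must keep every effect of the relevant size.

We consider a uniform three-dimensional gas with Raman-induced SO coupling at zero detuning,

$$
H=\int d^3r\left\{\psi^\dagger\left[\frac{(\mathbf k-k_{\rm r}\hat{\mathbf x}\sigma_z)^2}{2m}+\frac\Omega2\sigma_x\right]\psi+\frac12:\!g(\psi^\dagger\psi)^2+g_s(\psi^\dagger\sigma_z\psi)^2\!:\right\}. \tag{1}
$$

Thus $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g+g_s$ and $g_{\uparrow\downarrow}=g-g_s$. We take $g>0$ and $\gamma=g_s/g>0$. We set $\hbar=k_B=m=k_{\rm r}=1$, so the recoil energy is $E_{\rm r}=1/2$ and $g=4\pi k_{\rm r}a$, where $a$ is the mean scattering length.

We first recall the ground state. Let $s=\Omega/4E_{\rm r}<1$ and $c=\sqrt{1-s^2}$. The dispersion has two minima, or valleys, at $k_x=\pm c$. The stripe (ST) condensate occupies both equally, and the magnetized (MG) condensate occupies one. The transition from ST to MG occurs at a coupling $\Omega_1$, which in the dilute limit equals [2,3]

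$$
\Omega_0=4E_{\rm r}\sqrt{\frac{2\gamma}{1+2\gamma}} . \tag{2}
$$

For ⁸⁷Rb this is about $0.2E_{\rm r}$.

Ji *et al.* [4] listed three possibilities at finite temperature: $\Omega_1$ decreases with $T$ (their scenario b1), stays constant (b2), or increases (b3). Their magnetization histograms for a trapped gas supported b1. Yu [5] found b1 in Popov theory at small $\Omega$. He left the region near $T_{\rm c}$ unresolved, because Popov and Hartree-Fock theory disagree there and the latter gives $\Omega_1\to0$. Chen, Liu and Hu [6] found b1 numerically at larger $\Omega$, and a 2026 review reports b1 as the known behaviour [7]. The opposite trend has been found numerically in a quasi-one-dimensional gas, also within a Popov approximation [8].

In this paper we settle the question for the dilute three-dimensional gas by an expansion in $g$ at fixed $\gamma$, $T$ and density $n$. We use dimensional reduction, the method that gives the interaction shift of $T_{\rm c}$ in an ordinary Bose gas [9,10]. The result is a controlled asymptotic expansion in the usual sense of many-body theory, rather than a mathematical theorem about Gibbs states.

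First, we identify the order at which temperature enters. For valley condensate densities $n_\pm$ with sum $n_0$, the mean interaction energy is

$$
\tfrac12un_0^2+w\,n_+n_-,\qquad u=g+g_sc^2,\qquad w=gs^2-2g_sc^2 .
$$

At $\Omega=\Omega_0$ we have $w=0$, and the long-wavelength theory is invariant under SU(2) rotations of the two valleys. Such a rotation maps ST to MG. Both phases then have one phonon and one quadratic branch, since the second sound velocity of the ST phase vanishes with $w$. The difference in low-energy density of states invoked in Ref. [4] is therefore absent at leading order on the boundary. The free energies agree at orders $g$ and $g^{3/2}$, and first differ at order $g^2$.

Collecting all terms of that order (see Methods) gives

$$
\boxed{\;\frac{\Omega_1}{\Omega_0}=1+\frac{8-11s^2}{16c^2}\,gn_0-\frac{g_{\uparrow\downarrow}m_x}{2s}-\frac{c^2B}{2gs^2}+O(g^{3/2})\;} \tag{3}
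$$

The right side is evaluated at $\Omega_0$, and error estimates are understood up to logarithms. Here $n_0=n-n_T$. The quantities $n_T$ and $m_x$ are the density and the $\sigma_x$ density of the saturated ideal thermal cloud. The coefficient $B(T)$, of order $g^2$, is the one-loop integral (10). Equation (3) holds for every $\gamma>0$ and $0<T\le T_{\rm c}$.

We now evaluate it at low temperature, $gn\ll T\ll(1-s)^2E_{\rm r}$. With $v=s^2=2\gamma/(1+2\gamma)$, the shift at fixed density is

$$
\frac{\Omega_1(T)-\Omega_1(0)}{\Omega_0}=\frac{3416-1748v+226v^2-17v^3}{2688\,(1-v)}\;\frac{gn_T}{E_{\rm r}} . \tag{4}
$$

The polynomial is positive on $0\le v\le1$. **Scenario b3 therefore holds in this regime for every $\gamma>0$.** The shift grows as $T^{3/2}$, and for small $\gamma$ its coefficient is $61/48$.

Next we turn to $\gamma\ll1$, the case of ⁸⁷Rb, where the full temperature dependence is explicit. Up to relative corrections $O(\gamma)$ in the shift,

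$$
\frac{\Omega_1}{\Omega_0}=1+\frac{\pi k_{\rm r}a}{4}+\frac{g\,[n_0+\Psi(T)]}{4E_{\rm r}},\qquad
\Psi(T)=\frac1{2\pi^2}\,{\rm f.p.}\!\int_0^\infty\frac{K(p)\,dp}{e^{p^2/2T}-1}. \tag{5}
$$

Here f.p. denotes the Hadamard finite part at $p=1$, and

$$
K=\frac1{2(1-p^2)^2}+\frac3{1-p^2}-\frac{13}2+\left(\frac{13p}4+\frac1p\right)L+\frac{L-\tilde L}{p^3}+\frac{p\tilde L}4, \tag{6}
$$

$$
L=\ln\left|\frac{1+p}{1-p}\right|,\qquad \tilde L=\ln\frac{p^2+2p+2}{p^2-2p+2}.
$$

In Methods we prove

$$
\Psi(T)>0\ \ \text{for all }T>0,\qquad \Psi(T)>n_T\ \ \text{for }0<T\le3E_{\rm r}. \tag{7}
$$

These results have three consequences.

1. There is no MG phase below $\Omega_0$ at any temperature or condensate density within the dilute regime.
2. At fixed $n$ the thermal shift is $g(\Psi-n_T)/4E_{\rm r}$, which is positive for $T\le3E_{\rm r}$. A gas with $\Omega_1(0)<\Omega<\Omega_1(T)$ is magnetized in its ground state and striped at temperature $T$.
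3. Setting $n_0=0$ and $T=T_{\rm c}$ in Eq. (5) locates the point where the ST, MG and normal phases meet. It lies above $\Omega_0$.

The positive term $\pi k_{\rm r}a/4$ is a vacuum correction. Its sign agrees with the enhancement of stripes found by ground-state Monte Carlo [11].

The limiting forms of $\Psi$ are

$$
\Psi\simeq\frac{73}{12}n_T\quad(T\ll E_{\rm r}),\qquad
\Psi=\frac{7T}4+\frac{\zeta(1/2)\sqrt T}{(2\pi)^{3/2}}-\frac18+O(T^{-1/2})\quad(T\gg E_{\rm r}). \tag{8}
$$

By the second form, $\Psi$ falls below $n_T$ near $T\approx54E_{\rm r}$, far above the temperatures of Ref. [4]. Extrapolated to $T=E_{\rm r}$, the two forms give $0.71$ and $0.68$, whereas $n_T=0.117$. The parameters of Ref. [4] are $g\approx0.41$ and $E_{\rm r}\approx106$ nK. For a uniform gas with $T_{\rm c}=E_{\rm r}$, the leading-order estimate is thus a rise of $\Omega_1$ by about 12% between $T=0$ and $T_{\rm c}$.

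Two simple effects contribute to this sign. The ST phase pays an energy for its density modulation, and the thermal cloud lowers that cost by responding to the modulation. The cloud's exchange field also reduces the effective Raman coupling when $g_{\uparrow\downarrow}>0$. Both effects change the free-energy difference at order $g^2$, where Hartree-Fock and Popov theories are incomplete. In Ref. [5], for example, the response of the non-condensate mean fields is omitted. Its spin branch also remains gapped at $g_s=0$, where SU(2) symmetry requires a gapless mode.

We then compare with experiment. The three finite-temperature points of Ref. [4] lie at $\Omega=0.10$, $0.15$ and $0.18E_{\rm r}$, all below $\Omega_0$. The first consequence above holds for every local $n_0$, so it also applies to a trap in the local-density approximation. The double-peaked histograms at these couplings are therefore not explained by an equilibrium MG phase of Eq. (1) at this order.

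One possible cause is residual detuning. Adding $\delta\sigma_z/2$ to Eq. (1) gives the energy $\delta c(n_+-n_-)/2$. This fully polarizes a ST condensate once

$$
|\delta|\gtrsim 2g_sn_0\,(1-\Omega^2/\Omega_1^2).
$$

For ⁸⁷Rb the threshold is at most a few hertz. It vanishes as $n_0\to0$ and as $\Omega\to\Omega_1$, which are the directions in which double peaks were seen. Shot-to-shot detuning could thus mimic scenario b1. We have not modelled the apparatus, and this explanation remains a conjecture.

In summary, we have determined the ST–MG boundary of the dilute gas up to $T_{\rm c}$ and found that heating favours stripes, contrary to the accepted picture. The calculation does not resolve the corner $T\lesssim gn$, where the thermal shift is within our error. It also does not treat the transition near $\Omega=4E_{\rm r}$. Equations (4) and (5) have no free parameters and can be tested in a box trap or by finite-temperature Monte Carlo.

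## Methods

**Valley theory and power counting.**

Measured from its minimum, the one-body Hamiltonian is

$$
\xi(\mathbf k)=\tfrac12(k^2+1+s^2)-k_x\sigma_z+s\sigma_x .
$$

Its eigenvalues are $[k_\perp^2+(R\mp1)^2]/2$, with $R=\sqrt{k_x^2+s^2}$. It obeys the $Z_2$ relation $\sigma_x\xi(\mathbf k)\sigma_x=\xi(-\mathbf k)$. With $\sin2\theta=s$, the valley spinors are $e_+=(\cos\theta,-\sin\theta)^T$ and $e_-=-\sigma_xe_+$. The upper-band spinor at $k_x=c$ is $f=(\sin\theta,\cos\theta)^T$, with energy 2. Write

$$
\Phi=\phi_+e_+e^{icx}+\phi_-e_-e^{-icx},\qquad n_\pm=|\phi_\pm|^2 .
$$

The relations $e_+^Te_-=s$, $e_+^T\sigma_ze_-=0$ and $e_\pm^T\sigma_ze_\pm=\pm c$ give the values of $u$ and $w$ stated above.

Only static modes near the two minima are infrared singular. All other modes can be integrated out in powers of $g$, which leaves the classical free-energy density

$$
\tfrac12\left(c^2|\partial_x\phi|^2+|\nabla_\perp\phi|^2\right)-\mu|\phi|^2+\tfrac u2|\phi|^4+Wn_+n_-+\dots,\qquad W=w+O(g^2). \tag{9}
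$$

We use dimensional regularization, as in Ref. [10]. The couplings are then given by the scattering lengths, and the coefficients in (9) equal the zero-momentum vertices of the full theory. Momentum conservation makes each term neutral in each valley separately.

Near the boundary $W=O(g^2)$. The leading functional is then SU(2) invariant, so its free energy is independent of the orientation of $\phi$ to all loop orders. In the ordered phase, gradients scale as $(gn_0)^{1/2}$ and each loop costs a factor $(g/n_0)^{1/2}$. Apart from $W$, the symmetry-breaking terms are the following.

- *Quadratic terms.* By $Z_2$ symmetry, those even in $\partial_x$ are the same in both valleys. The term linear in $\partial_x$ is removed by centring each valley at its dressed minimum. The cubic term has size $(gn_0)^{3/2}n_0$.
- *Quartic terms with one derivative.* These have coefficients $O(g)$ and the same size as the cubic term. Both kinds are odd under $x\to-x$ at fixed valley index, while the leading functional is even. They therefore contribute only at second order, of size $g^2n_0^3$. At tree level they shift the condensate momenta, which we include below.
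- *Sextic terms.* These have size $g^2n_0^3$. The only anisotropic one allowed by $Z_2$ is $n_+n_-n_0$.
- *Remaining terms.* Quartic terms with two derivatives contribute only through loops at this order. Terms with more fields or derivatives are smaller still.

The orientation-dependent free energy is consequently

$$
n_+n_-\,(W+Cn_0),
$$

where $C=O(g^2)$ is a tree-level coefficient. The error in the bracket is $O(g^{5/2}n_0^{1/2}+g^3)$. A negative bracket selects ST and a positive one selects MG.

In the critical window $n_0\sim g$, all loops are comparable. The terms just listed are nevertheless equivalent only to a change $O(g^3)$ in $W$. What remains is the O(4) model with a quartic anisotropy, whose two ordered phases are separated by $W=0$ [12]. The condition $W+Cn_0=0$ thus stays accurate up to $T_{\rm c}$. Any structure narrower than our error, such as a coexistence window, is left unresolved.

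**Second-order coefficients.**

Three contributions appear at order $g^2$. In each we may set $w=0$, that is, $2g_s=gs^2/c^2$.

*Exchange field.* The thermal cloud has spin density matrix $(n_T+m_x\sigma_x)/2$. Its Hartree-Fock potential is a constant plus $g_{\uparrow\downarrow}m_x\sigma_x/2$. This shifts $s$ by $g_{\uparrow\downarrow}m_x/2$. Since $dw/ds=2gs/c^2$, it adds $gs\,g_{\uparrow\downarrow}m_x/c^2$ to $W$.

*Bubbles.* A fluctuation $\chi$ about $\Phi$ has interaction energy $\chi^\dagger M\chi+\frac12(\chi^\dagger\Delta\chi^*+{\rm h.c.})$, where

$$
M=g(\Phi^\dagger\Phi+\Phi\Phi^\dagger)+g_s(\sigma_z\,\Phi^\dagger\sigma_z\Phi+\sigma_z\Phi\Phi^\dagger\sigma_z),\qquad
\Delta=g\Phi\Phi^T+g_s\sigma_z\Phi\Phi^T\sigma_z .
$$

Take $\phi_\pm$ real, and use $e_\pm e_\pm^T=(1\pm c\sigma_z-s\sigma_x)/2$ and $e_+e_-^T=(s-\sigma_x-ic\sigma_y)/2$. Then

$$
M=n_0M_0+\tfrac12(n_+-n_-)X_1-\sqrt{n_+n_-}\,(X_2\sigma_xe^{2icx}+{\rm h.c.}),
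$$

$$
\Delta=n_+X_3e^{2icx}+n_-\sigma_xX_3\sigma_xe^{-2icx}-\sqrt{n_+n_-}\,X_4\sigma_x .
$$

Here $M_0$ commutes with $\sigma_x$, and

$$
\begin{aligned}
X_1&=c(g+3g_s)\sigma_z, & X_2&=\tfrac12g_{\uparrow\downarrow}(1+c\sigma_z)-\tfrac12(3g+g_s)s\sigma_x,\\
X_3&=\tfrac12g_{\uparrow\uparrow}(1+c\sigma_z)-\tfrac12g_{\uparrow\downarrow}s\sigma_x, & X_4&=g_{\uparrow\downarrow}-g_{\uparrow\uparrow}s\sigma_x .
\end{aligned}
$$

The second-order free energy is $-\frac12{\rm Tr}\,\mathcal GM\mathcal GM-\frac12{\rm Tr}\,\mathcal G\Delta\mathcal G^T\Delta^\dagger$, where $\mathcal G=(\xi-i\omega)^{-1}$. The cross term between $M_0$ and $X_1$ vanishes by $Z_2$ symmetry.

Let $G$ and $G'$ denote $\mathcal G$ at momenta $c\hat{\mathbf x}+\mathbf p$ and $c\hat{\mathbf x}-\mathbf p$. A bar denotes $\omega\to-\omega$, and $\langle\cdot\rangle=T\sum_\omega\int d^3p/(2\pi)^3$ with bosonic Matsubara frequencies. The coefficient of $n_+n_-$ at fixed $n_0$ is

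$$
B=\Big\langle{\rm tr}\big(\tfrac12X_1GX_1G-X_2GX_2G'+X_3GX_3\bar G'-\tfrac12X_4GX_4\bar G\big)\Big\rangle . \tag{10}
$$

The four elements $e_+^TX_ie_+$ equal $u-w$, $u+w$, $u$ and $u+w$. The first and last traces are singular at both valleys, which compensates their factors $\frac12$. The $p^{-4}$ infrared singularities therefore cancel at $w=0$, as SU(2) symmetry requires. The $p^{-3}$ terms are odd and integrate to zero.

*Tree-level term.* The force $g(\Phi^\dagger\Phi)\Phi+g_s(\Phi^\dagger\sigma_z\Phi)\sigma_z\Phi$ has a component $gs\,n_+\sqrt{n_-}\,e_+$ at $k_x=3c$. Since $e_+^T\xi(3c)^{-1}e_+=(1+3c^2)/8c^4$, this harmonic and its mirror image contribute

$$
-g^2s^2\,n_+n_-n_0\,\frac{1+3c^2}{8c^4}.
$$

At $k_x=c$, the force along $f$ is $\sqrt{n_+}\,j$, with $j=sc(g_sn_+-g_{\uparrow\uparrow}n_-)$. An admixture $\eta f$ and a momentum shift $q$ cost $2\eta^2-2sq\eta+q^2/2+2j\eta$ per atom. The minimum is $-j^2/2c^2$. Summing over both valleys gives $-\frac12s^2[g_s^2n_0^3+(g^2-4g_s^2)n_+n_-n_0]$. Hence

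$$
C=-s^2\left[\frac{g^2-4g_s^2}2+g^2\frac{1+3c^2}{8c^4}\right]=-g^2s^2\,\frac{8-11s^2}{8c^4}.
$$

The first term in the bracket reproduces the linear density shift of the two-plane-wave ansatz of Ref. [3]. Solving

$$
w+gs\,g_{\uparrow\downarrow}m_x/c^2+B+Cn_0=0
$$

to first order in $s-\Omega_0/4E_{\rm r}$ gives Eq. (3).

**Low temperature at arbitrary $\gamma$.**

We factor out $g^2$, so that $u=1+v/2$, $g_{\uparrow\uparrow}=(2-v)/2c^2$ and $g_{\uparrow\downarrow}=(2-3v)/2c^2$. Let $N(E)=(e^{E/T}-1)^{-1}$, and let $\nu=n_T/2$ be the thermal density per valley. At low $T$ we have $m_x=-2s\nu$.

After the frequency sum, each thermal term in (10) has an occupied line near a valley. The other line is either *far* (in the upper band, or at $k_x=3c$) or *near* (in the lower band at a valley).

Far lines may be evaluated at the valley minimum. The $X_1$ and $X_4$ terms give $\nu vu^2/c^2$ and $-\nu vc^2g_{\uparrow\uparrow}^2$. The matrices $X_2$ and $X_3$ have the form $X=\alpha(1+c\sigma_z)-\beta s\sigma_x$. For this form, $f^TXe_+=sc(\alpha-\beta)$ and $Xe_-=s(\alpha+\beta)e_+$. Their traces therefore give

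$$
\nu v\left[c^2(\alpha-\beta)^2+(\alpha+\beta)^2\frac{1+3c^2}{4c^4}\right].
$$

Here $(\alpha-\beta,\alpha+\beta)$ equals $(-g_{\uparrow\uparrow},2)$ for $X_2$ and $(\gamma,1)$ for $X_3$.

For near lines, the energies at $c\hat{\mathbf x}\pm\mathbf p$ are $E_\pm=E\pm cvp_x^3/2$, with $E\simeq(c^2p_x^2+p_\perp^2)/2$. Their contribution is

$$
\int\!\frac{d^3p}{(2\pi)^3}\left\{-N'(E_+)V_1^2-\frac{N(E_-)-N(E_+)}{E_+-E_-}V_2^2+\frac{N(E_+)+N(E_-)}{E_++E_-}V_3^2-\frac{N(E_+)}{E_+}V_4^2\right\}.
$$

Each $V_i$ is the matrix element of $X_i$ between the lower-band spinors of its two lines. These spinors are $(\cos\frac\varphi2,-\sin\frac\varphi2)^T$, with $\cos\varphi=k_x/R$. To second order in $p_x$,

$$
\begin{aligned}
V_1&=u\left(1+vp_x/c-\tfrac32vp_x^2\right), & V_2&=u+v\left(c^2g_{\uparrow\uparrow}-\tfrac14g_{\uparrow\downarrow}\right)p_x^2,\\
V_3&=u-v\left(\tfrac14g_{\uparrow\uparrow}+\tfrac12v\right)p_x^2, & V_4&=u+vg_{\uparrow\uparrow}\left[-cp_x+\tfrac12(2-3v)p_x^2\right].
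\end{aligned}
$$

Angular averaging and integration by parts give the moments

$$
\int p_x^{2l}(-\partial_E)^lN=\frac{(2l-1)!!\,\nu}{c^{2l}},\qquad \int p_x^2\frac NE=\frac{2\nu}{3c^2},\qquad\int p_x^4\Big(\frac NE\Big)'=-\frac{2\nu}{c^4},
$$

$$
\int p_x^6\Big(\frac NE\Big)''=\frac{10\nu}{c^6},\qquad\int p_x^6\frac{N''}E=\frac{30\nu}{7c^6}.
$$

Let $(\cdot)_l$ denote the coefficient of $p_x^l$. The first pair of near terms (particle-hole) and the second pair (particle-particle) become

$$
\nu\left[\frac{(V_1^2-V_2^2)_2}{c^2}-\frac{3v(V_1^2)_1}{2c^3}+\frac{5v^2u^2}{4c^4}\right],\qquad
\nu\left[\frac{2(V_3^2-V_4^2)_2}{3c^2}+\frac{v(V_4^2)_1}{c^3}-\frac{5v^2u^2}{7c^4}\right].
$$

The thermal contributions to $W+Cn_0$ at fixed $n$ are then:

| Contribution | Value in units of $g^2\nu v/c^4$ |
|---|---|
| Far lines | $-4+25v/4-3v^2$ |
| Near lines, particle-hole | $(2+v)(v^2+24v-36)/16$ |
| Near lines, particle-particle | $-(140+172v-59v^2+v^3)/84$ |
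| Exchange field | $-2+3v$ |
| Depletion, $-Cn_T$ | $2-11v/4$ |
| **Sum** | $-(3416-1748v+226v^2-17v^3)/336$ |

Multiplying the total by $-c^2/2gv$ gives Eq. (4).

**Small $\gamma$ at arbitrary temperature.**

Now $\gamma\simeq s^2/2$. Define $d=p^2/2-i\omega$ and $b=(\mathbf p+2\hat{\mathbf x})^2/2-i\omega$. To leading order,

$$
G_{\uparrow\uparrow}=1/d,\qquad G_{\downarrow\downarrow}=1/b,\qquad G_{\uparrow\downarrow}=-s/db .
$$

Let $A=\langle G_{\uparrow\uparrow}^2\rangle$ and $A'=\langle G_{\uparrow\uparrow}\bar G_{\uparrow\uparrow}\rangle$, both including their $O(s^2)$ corrections. Because $d$ is even in $\mathbf p$, replacing one $G$ by $G'$ leaves $A$ and $A'$ unchanged at this order. The four terms of $B/g^2$ are

$$
\begin{aligned}
&(1+2s^2)A-s^2\langle1/d^2b^2\rangle,\\
&-(1-\tfrac32s^2)A-6s^2\langle1/d^2b\rangle-\tfrac92s^2\langle1/db\rangle,\\
&(1+\tfrac12s^2)A'+2s^2\langle1/|d|^2b\rangle+\tfrac12s^2\langle1/\bar db\rangle,\\
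&-(1-s^2)A'-s^2\langle1/|d|^2|b|^2\rangle-4s^2\langle1/|d|^2b\rangle-s^2\langle1/\bar db\rangle .
\end{aligned}
$$

Also $m_x=-2s\langle1/db\rangle$. Equation (3) becomes $\Omega_1/\Omega_0=1+\frac g2(n_0+Y)$, with

$$
Y=\left\langle-\frac{7}{2d^2}+\frac{13}{2db}+\frac6{d^2b}+\frac1{d^2b^2}-\frac3{2|d|^2}+\frac1{2\bar db}+\frac2{|d|^2b}+\frac1{|d|^2|b|^2}\right\rangle. \tag{11}
$$

Put $\epsilon=p^2/2$, $D=2+2p_x$ and $S=D+p^2$. At $T=0$ only the last three terms survive. They give

$$
\frac12\int\frac1S+2\int\frac1{p^2S}+2\int\frac1{p^2S^2}=-\frac1{8\pi}+\frac18+\frac1{8\pi}=\frac18 .
$$

This is the vacuum term of Eq. (5).

For the thermal part, use partial fractions and the substitution $\mathbf p\to-\mathbf p-2\hat{\mathbf x}$, which exchanges $d$ and $b$. Without their numerical coefficients, the eight terms of (11) give, in order, the integrands

$$
-N',\quad\frac{2N}D,\quad-\frac{N'}D,\quad-\frac{2N'}{D^2}-\frac{4N}{D^3},\quad\frac N\epsilon,\quad\frac{2N}S,\quad\frac N{\epsilon D},\quad\frac{2N}{\epsilon DS},
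$$

with $N=N(\epsilon)$. The original sums are regular at $D=0$, so the separated terms are taken as finite parts.

The angular averages of $1/D$, $1/D^2$, $1/D^3$ and $1/S$ are

$$
\frac L{4p},\qquad\frac1{4(1-p^2)},\qquad\frac1{8(1-p^2)^2},\qquad\frac{\tilde L}{4p}.
$$

We also use $1/DS=(1/D-1/S)/p^2$ and $\int p^2(-N')h\,dp=\int N\,(ph)'\,dp$ for any radial function $h$. The result is $Y=\frac18+\Psi$, with the kernel (6).

For small $p$, $K\simeq73p^2/6$. This gives the first limit in (8) and agrees with Eq. (4) at $v=0$.

At high $T$, consider first $\omega=0$. Only the second and sixth terms of (11) survive, and they give $7T/4$. For $\omega\ne0$ we may set $b=d$ at leading order, which gives $3\langle1/d^2\rangle-\langle1/|d|^2\rangle=\zeta(1/2)\sqrt T/(2\pi)^{3/2}$. This is the second limit in (8).

**Sign of the thermal shift.**

Write $K=K_1+K_2$, where

$$
K_1=\frac1{2(1-p^2)^2}+\frac3{1-p^2}-\frac72+\frac94pL,\qquad
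K_2=\Big(p+\frac1p+\frac1{p^3}\Big)L+\Big(\frac p4-\frac1{p^3}\Big)\tilde L-3 .
$$

We first show $K_2\ge0$. From $\tilde L'=4(2-p^2)/(4+p^4)$ we obtain $0\le\tilde L\le2p-p^3/3$ for $p\le\sqrt2$. There are three cases.

- For $p<1$, $L\ge2p+2p^3/3$. Hence $L/p\ge2$ and $(L-\tilde L)/p^3\ge1$, so $K_2\ge0$.
- For $1<p\le\sqrt2$, use $L\ge2/p$ and $\tilde L\le2p$. Then $K_2\ge2/p^4+p^2/2-1\ge0$.
- For $p\ge\sqrt2$, use $L\ge2/p$ and $\tilde L\ge4p/(p^2+2)$. Then $K_2\ge2/p^4$.

For $K_1$, let $F$ be Dawson's function, defined by $F'+2yF=1$ and $F(0)=0$. With $z=y^2$,

$$
{\rm P}\!\int_0^\infty\frac{e^{-zp^2}}{1-p^2}\,dp=\sqrt\pi F(y).
$$

Differentiating with respect to the position of the pole gives the double-pole term. Integration by parts gives the $pL$ term. Together,

$$
{\rm f.p.}\!\int_0^\infty e^{-zp^2}K_1\,dp=\frac{\sqrt\pi}{4z}\left[(2z^2+13z+9)F-y(z+7)\right]. \tag{12}
$$

Set $Q=4z^2+4z+3$ and $F_0=y(2z+3)/Q$. Direct differentiation gives $F_0'+2yF_0=1-32z^2/Q^2$. Thus $e^{y^2}(F-F_0)$ increases from zero, so $F\ge F_0$. The integral (12) is therefore at least $\sqrt\pi\,r(z)/4z^{3/2}$, where

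$$
r(z)=\frac{26z^2+6z}{Q},\qquad r'(z)=\frac{80z^2+156z+18}{Q^2}>0 .
$$

Expanding the Bose function in exponentials now yields

$$
\Psi\ge\Big(\frac T{2\pi}\Big)^{3/2}\sum_{l\ge1}\frac{r(l/2T)}{l^{3/2}}>0,\qquad n_T=\Big(\frac T{2\pi}\Big)^{3/2}\sum_{l\ge1}\frac2{l^{3/2}} .
$$

For $T\le3E_{\rm r}$ we have $l/2T\ge l/3$. Moreover $r(1/3)=44/43$, $r(2/3)=140/67$ and $r(1)=32/11$, while $\sum_{l\ge3}l^{-3/2}>1.25$. Hence

$$
\sum_{l\ge1}\frac{r(l/2T)-2}{l^{3/2}}>-1+0.9\times1.25>0 .
$$

This proves Eq. (7).
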